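\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{subsec}[thm]{}
\newenvironment{topic}[1]{\begin{subsec}\textbf{#1.}}{\end{subsec}}
\makeatletter
\let\c@equation\c@thm
\makeatother
\renewcommand{\theequation}{\thethm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\uZ}{\underline{\mathbb Z}}
\newcommand{\Bcy}{B^{\mathrm{cy}}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
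\newcommand{\TP}{\mathrm{TP}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\DD}{\mathcal D}
\newcommand{\JJ}{\mathcal J}
\newcommand{\PP}{\mathcal P}
\newcommand{\XX}{\mathcal X}
\newcommand{\mm}{\mathfrak m}

\title{Cyclic bar constructions and the $K$-theory of toric hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the circle-equivariant homotopy type of the cyclic bar construction for the monoid of a toric hypersurface $x^a=x^b$. Each weight piece is a fibrewise join of tori, lying over the projective space of a sum of consecutive characters. For plane curves, this proves Hesselholt's conjecture on the simplicial complexes attached to a cusp. We then split the resulting complexes of representation spheres after smashing with the topological Hochschild homology of a perfect field of characteristic $p$. This gives the relative algebraic $K$-groups of these hypersurfaces in all degrees, with no restriction on $p$.
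\end{abstract}
\maketitle

\section{Introduction}

This paper computes the algebraic $K$-theory of toric hypersurfaces in positive characteristic, along with the equivariant homotopy types that control it. Write $\{1,\dots,n\}=I\sqcup J$ with both parts non-empty. Let $a\in\N^I$ and $b\in\N^J$ have positive entries, and assume that $c=(a,-b)\in\Z^n$ is primitive. If $M$ is the image of $\N^n$ in the lattice $\Lambda=\Z^n/\Z c$, then
\[R=k[M]=k[x_1,\dots,x_n]/(x^a-x^b).\]
Examples include the cusps $x_1^a=x_2^b$, the Whitney umbrella $x_1^2=x_2^2x_3$, and the singularities $x_1\cdots x_{n-1}=x_n^b$.

Let $k$ be a perfect field of characteristic $p$, and let $\mm$ be the ideal of the origin. The groups $K_*(R,\mm)$ are studied through topological cyclic homology. The input for this method is the cyclic bar construction $\Bcy(M)$, a disjoint union of weight pieces $\Bcy(M;u)$ with an action of the circle $\T$. Complete computations are available for a few families of singular rings. Hesselholt and Madsen treated $k[x]/(x^e)$ using cyclic polytopes \cite{HM97b}, and \cite{AGHL} extends this to several variables when the exponents are prime to $p$. Coordinate axes are treated in \cite{Hes07,Spe19}. For general toric varieties, Corti\~nas, Haesemeyer, Walker and Weibel \cite{CHWW} show that the difference between $K$-theory and homotopy $K$-theory disappears in the colimit along dilations. This does not determine the groups.

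For a cusp, $M$ is the numerical semigroup $\langle a,b\rangle$, and $\Bcy(M;m)$ is induced from a simplicial complex $\Sigma(a,b,m)$ with an action of $C_m$. Its vertex set is $\Z/m$, and its faces are the subsets that cut this cycle into arcs whose lengths lie in $\langle a,b\rangle$. Hesselholt \cite[Conjecture B]{Hes14} proposed a model for the suspension $\Delta^{m-1}/\Sigma(a,b,m)$ in terms of representation spheres, and computed the $K$-groups under that assumption. The $K$-groups were later obtained unconditionally by Hesselholt and Nikolaus \cite{HN}, who only need Hochschild homology, and by Angeltveit \cite{Ang}, who works with $p$-complete spectra. To our knowledge, the conjecture about the spaces has remained open.

Our approach comes from the work of Basu, Dey and Karmakar \cite{BDK} on the projective spaces $P(1_\C+\lambda+\dots+\lambda^\ell)$. They build these spaces from representation cells whose fixed point dimensions are monotone, and prove that the attaching maps vanish after smashing with $H\uZ$. We use both parts of this idea. The first observation is that $\Bcy(M;u)$ lies over one of their projective spaces, namely $P(V_u)$, where $V_u$ has one character for each monomial of weight $u$. Let $T_\Lambda(u)$ be the torus $\Lambda\otimes S^1$, on which $\T$ acts by translation along $u$. For $v\in\N^n$, let $T^v\subset(S^1)^n$ be the coordinate torus on the support of $v$. (See Theorem \ref{join}.)

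\begin{thma}
The $\T$-space $\Bcy(M;u)$ is equivalent, over $T_\Lambda(u)$, to the fibrewise join of the tori $T^v\to T_\Lambda(u)$, where $v\in\N^n$ runs over the lifts of $u$.
\end{thma}

For $n=2$, passing to fibres proves Hesselholt's conjecture, with an equivariant homotopy equivalence as the comparison map. Put $O_g=C_m/C_{m/g}$ if $g\mid m$, and $O_g=\emptyset$ otherwise. (See Theorem \ref{cusp}.)

\begin{thmb}
Let $a,b>1$ and $ae+bf=1$. Let $U$ be the sum of the characters $\lambda^\nu$ with $-mf/a<\nu<me/b$. There are $C_m$-homotopy equivalences
\[\Sigma(a,b,m)\simeq S(U)*O_a*O_b,\]
compatible up to homotopy with passage to fixed points as $m$ varies.
\end{thmb}

The second part of the idea is the vanishing of attaching maps, which we carry over from $H\uZ$ to $\THH(k)$. Here the attaching maps need not vanish globally. We show that they vanish on each of two pieces of the fixed point spectrum, for different reasons, and use monotonicity of the fixed point dimensions to glue the two splittings.

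To state the answer, let $\Lambda^\circ$ be the set of lattice points in the interior of the cone spanned by $M$. The lifts of $u\in\Lambda^\circ$ to $\R^n_{\ge0}$ form a segment. Let $v',v''$ be its end points and $d(u)$ the number of lattice points in its interior. For an end point $v\notin\Z^n$, put $\epsilon(v)=1$. For an end point $v\in\Z^n$, let $Z=\{j\mid v_j=0\}$ and $g=\gcd(c_j\mid j\in Z)$, and put
\[\epsilon(v)=1-\frac{1-\delta z}{(1+z)^{|Z|-1}},\qquad
\delta=\begin{cases}1&\text{if }v_p(g)>v_p(u),\\0&\text{otherwise.}\end{cases}\]
Define the power series
\begin{equation}\label{series}
F_u(z)=\frac{z^{2d(u)}(1+z)^{n-2}}{1-z^2}\,\epsilon(v')\,\epsilon(v'').
\end{equation}
We prove the following. (See Theorem \ref{Kgroups}.)

\begin{thmc}
For every integer $q$, we have
\[K_q(R,\mm)\cong\bigoplus_{w\in\Lambda^\circ\setminus p\Lambda}K_q(w),\]
where $K_q(w)$ is a finite sum of Witt vector groups $W_s(k)$. For each $r\ge0$, the number of summands with $s>r$ is the coefficient of $z^q$ in $F_{p^rw}(z)$.
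\end{thmc}

For $n=2$ this recovers \cite{HN}. For $x_1x_2=x_3^b$ and $x_1x_2=x_3x_4$ it gives the groups of \cite{HM97b} and \cite{Hes07}, as Kn\"orrer periodicity predicts. We know of no earlier computation in all degrees for the other singular members of the family.

\begin{topic}{Organization}
Section \ref{recall} collects known facts about cyclic bar constructions and $\THH(k)$. The splitting results are proved in \S\ref{split}, and the decomposition of $\Bcy(M)$ in \S\ref{decomp}. We apply the latter to Hesselholt's conjecture in \S\ref{cusps}, and combine the two in \S\ref{ktheory} to find the $K$-groups.
\end{topic}

\begin{notation}
The following conventions are in force.
\begin{itemize}
\item $\lambda^\nu$ is the character $\zeta\mapsto\zeta^\nu$ of $\T$. We write $S(V)$, $S^V$ and $P(V)$ for the unit sphere, the representation sphere and the projective space of $V$.
\item An equivalence of $\T$-spaces is a map that is a weak equivalence on the fixed points of every finite subgroup. Fixed points of $C_r$ are regarded as $\T$-spaces through $\T\cong\T/C_r$.
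\item $E=\THH(k)$ and $W=W(k)$. We put $W_0(k)=0$.
\item For a lattice point $u$, $v_p(u)$ is the largest $r$ such that $u$ is divisible by $p^r$. We put $v_p(0)=\infty$.
\item For a lattice $L$, we write $\zeta^m$ for $m\otimes\zeta\in L\otimes S^1$, and $T_L(u)$ for $L\otimes S^1$ with $\zeta\in\T$ acting as multiplication by $\zeta^u$.
\end{itemize}
\end{notation}

\section{Topological Hochschild homology of monoid algebras}\label{recall}

\begin{topic}{Cyclic bar constructions}
For a commutative monoid $M'$, the points of $\Bcy(M')$ are the finite sums $\sum m_i[\zeta_i]$ with $m_i\in M'$ and $\zeta_i\in S^1$. The circle acts by rotation, and the weight of a point is $\sum m_i$. Pulling back along the $r$-th power map is a natural homeomorphism $\Delta_r:\Bcy(M')\to\Bcy(M')^{C_r}$, which multiplies weights by $r$. By \cite[Theorem 7.1]{HM97a}, there is an equivalence of cyclotomic spectra
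\begin{equation}\label{thhmonoid}
\THH(k[M'])\simeq E\wedge\Bcy(M')_+,
\end{equation}
natural in maps of the associated pointed monoids. For a lattice $L$, define
\[\mu:\Bcy(L;u)\to T_L(u),\qquad \mu\Big(\sum m_i[\zeta_i]\Big)=\prod(-\zeta_i)^{m_i}.\]
This is equivariant and natural in $L$. The following lemma is standard.
\end{topic}

\begin{lemma}\label{tori}
We have $\mu\Delta_r=\mu$. The maps $\mu:\Bcy(L;u)\to T_L(u)$ and $\mu:\Bcy(\N^n;v)\to T^v$ are equivalences.
\end{lemma}

\begin{proof}
The first claim holds because $\prod_{\omega^r=\zeta}(-\omega)=-\zeta$. Source and target have $C_r$-fixed points exactly when the weight is divisible by $r$. So it suffices to check the underlying spaces, and we may assume that the rank is one. For $\Z$, this is the Dold--Thom theorem. For $\N$ and weight $m>0$, the map $\mu$ is a bundle whose fibre over $1$ consists of the configurations $\sum[e^{i\theta_j}]$ with
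\begin{equation}\label{simplex}
\theta_1\le\dots\le\theta_m\le\theta_{m+1}:=\theta_1+2\pi,\qquad \theta_1+\dots+\theta_m=m\pi.
\end{equation}
This is a simplex with barycentric coordinates $(\theta_{j+1}-\theta_j)/2\pi$, as in \cite{Mor}.
\end{proof}

\begin{topic}{Fixed points of $\THH(k)$}
Fix $N\ge0$. For a finite $\T$-spectrum $X$, put
\[\Gamma^N(X)=\big((E\wedge X)^{C_{p^N}}\big)^{h(\T/C_{p^N})}.\]
Let $\DD_N$ be the category of genuine $\T$-equivariant $E$-modules with the $C_{p^N}$-equivalences inverted. Then $\pi_*\Gamma^N(X)$ is the graded group of maps $E\to E\wedge X$ in $\DD_N$.

For $0\le r\le N$, the \emph{level} $X_r$ is the spectrum of geometric $C_{p^{N-r}}$-fixed points of $X$. A map that is a $\Z_{(p)}$-homology isomorphism on all levels is called a \emph{$p$-equivalence}. Such a map becomes invertible in $\DD_N$. Write $\TC^-_r=(E\wedge X_r)^{h\T}$ and $\TP_r=(E\wedge X_r)^{t\T}$. There are maps $\can:\TC^-_r\to\TP_r$ and $\varphi:\TC_r^-\to\TP_{r+1}$, and we define
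\[\Gamma_{[r,s]}(X)=\TC^-_r\times_{\TP_{r+1}}\TC^-_{r+1}\times\dots\times_{\TP_s}\TC^-_s .\]
By \cite[Lemma II.4.2, Corollary II.4.7]{NS}, we have $\Gamma_{[r,s]}(X)\simeq\Gamma^{s-r}(X_s)$. In particular, $\Gamma_{[0,N]}=\Gamma^N$.

We use two known computations. The first is
\[\pi_*E^{h\T}=W[t,\sigma]/(t\sigma-p),\qquad |t|=-2,\quad|\sigma|=2,\]
where $\can$ inverts $t$ and the Frobenius semilinear map $\varphi$ inverts $\sigma$. Moreover, there is a Borel equivariant ring map $H\Z\to E$. See \cite[\S IV.4]{NS} and \cite[\S6]{BMS}. The second is \cite[Proposition 9.1]{HM97a}. For a complex representation $U$ with $h_r=\dim_\C U^{C_{p^{N-r}}}$, the odd homotopy groups of $(E\wedge S^U)^{C_{p^N}}$ vanish, and
\begin{equation}\label{TR}
\pi_{2i}(E\wedge S^U)^{C_{p^N}}\cong W_s(k),\qquad s=\#\{0\le r\le N\mid h_r\le i\}.
\end{equation}
\end{topic}

The next lemma uses only that $h_0\le\dots\le h_N$. Similar arguments appear in \cite{Spe20}.

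\begin{lemma}\label{spheres}
The homotopy groups of $\Gamma_{[r,s]}(S^U)$ vanish in odd degrees and are free of rank one over $W$ in even degrees. On $\pi_{2i}$, the maps to $\TP_r$ and (for $s<N$) to $\TP_{s+1}$ are injective. The first is bijective if $i\le h_r$, and the second if $i\ge h_s$. If $h_r=h_s=i$, then the projections to all the $\TC^-_j$ are bijective on $\pi_{2i}$.
\end{lemma}

\begin{proof}
The $E^{h\T}$-module $\TC_j^-$ is free on a class of degree $2h_j$. The inclusion of fixed points induces an equivalence on $C_p$-Tate spectra, so $\can$ and $\varphi$ are again given by inverting $t$ and $\sigma$. Both are therefore injective on $\pi_{2i}\TC^-_j\cong W$. The map $\can$ is bijective if $i\le h_j$, and $\varphi$ is bijective if $i\ge h_j$.

Choose $j\in[r,s]$ such that $h_{j'}\le i$ for $r\le j'<j$ and $h_{j'}\ge i$ for $j<j'\le s$. Cancelling bijections from both ends shows that $\bigoplus\pi_{2i}\TC^-\to\bigoplus\pi_{2i}\TP$ is onto, with kernel projecting isomorphically to $\pi_{2i}\TC^-_j$. We may take $j=r$ if $i\le h_r$, and $j=s$ if $i\ge h_s$. All the claims follow.
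\end{proof}

In particular, $\pi_0\Gamma^N(S^0)=W$. This ring acts on all the groups above through powers of its Frobenius automorphism, and all the maps are linear for this action.

\section{Splittings for complexes of representation spheres}\label{split}

The spaces that we shall meet are built from the inclusions $S^0\to S^{\lambda^m}$ and the power maps $S^{\lambda^m}\to S^{\lambda^{gm}}$. These maps also define the basic classes in \cite[\S\S2--3]{BDK}.

\begin{defn}\label{koszul}
Let $V$ be a complex representation. For $1\le j\le\kappa$, let $m_j\in\Z$ and $e_j\in\{1,2,\dots,\infty\}$, with $p^{e_j}\mid m_j$ when $e_j$ is finite. Assume that $N=\min_jv_p(m_j)$ is finite. Put $V_j^+=\lambda^{m_j}$, and define $y_j:S^{V_j^-}\to S^{V_j^+}$ as follows.
\begin{itemize}
\item If $e_j=\infty$, then $V_j^-=0$ and $y_j$ is the inclusion.
\item If $e_j<\infty$, then $V_j^-=\lambda^{m_j/p^{e_j}}$ and $y_j$ is the $p^{e_j}$-th power map.
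\end{itemize}
We call $Y=S^V\wedge\bigwedge_j\cof(y_j)$ a \emph{Koszul space of level $N$}.
\end{defn}

Thus $Y$ is the total cofibre of a cube of spheres $S^{V_S}$, where
\[V_S=V+\sum_{j\in S}V_j^++\sum_{j\notin S}V_j^-,\qquad S\subset\{1,\dots,\kappa\}.\]
The numbers $h_r(S)=\dim_\C V_S^{C_{p^{N-r}}}$ are monotone in both variables:
\begin{equation}\label{monotone}
h_r(S)\le h_{r+1}(S),\qquad h_r(S)\le h_r(S\cup j)\le h_r(S)+1.
\end{equation}
For $j\notin S$, let $Y_S^j$ be the cofibre of $S^{V_S}\to S^{V_{S\cup j}}$. We say that a functor $\Theta$ \emph{splits $Y$ along $j$} if
\[\Theta(Y)\simeq\bigvee_{S\not\ni j}\Sigma^{\kappa-1-|S|}\Theta(Y^j_S).\]
If $\Theta$ is an exact functor of $E\wedge X$ in some $\DD_{N'}$, this holds as soon as $E\wedge\cof(y_j)\wedge y_{j'}$ is zero in $\DD_{N'}$ for all $j'\ne j$. Indeed, one can then split off the factors $\cof(y_{j'})$ one at a time. Put
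\[\ell=\min(N+1,e_1,\dots,e_\kappa).\]

\begin{prop}\label{low}
Let $v_p(m_{j_0})=N$. Then $\Gamma_{[0,\ell-1]}$ splits $Y$ along $j_0$. The homotopy groups of $\Gamma_{[0,\ell-1]}(Y_S^{j_0})$ vanish in odd degrees, and
\[\pi_{2i}\Gamma_{[0,\ell-1]}(Y_S^{j_0})\cong W_s(k),\qquad s=\#\{0\le r<\ell\mid h_r(S)<i\}.\]
\end{prop}

\begin{proof}
Replace all spaces by their levels $\ell-1$, keeping the names of the maps, and work in $\DD_{\ell-1}$. Put $H=C_{p^{\ell-1}}$. Since $e_{j_0}\ge\ell$, the source of $y_{j_0}$ is now $S^0$. Hence $\cof(y_{j_0})=\Sigma(\T/C_m)_+$ with $v_p(m)=\ell-1$, which is $p$-equivalent to $\Sigma(\T/H)_+$. For the splitting, it is therefore enough to show that each $E\wedge y_j$ is zero as a map of $H$-equivariant $E$-modules.

The target of $y_j$ is $S^2$ with trivial $H$-action. If the source is $S^0$, the map is null. Otherwise the source is the sphere of a character, whose kernel $L\subset H$ has order $p^f$, say. Then $y_j$ is the power map of degree $[H:L]$, followed by a self-map of $S^2$ of degree $p^{e_j-\ell+1+f}$. This degree is divisible by $p^{f+1}$. The first map sends an orbit of rays to a single arc, so it factors up to homotopy through $(H/L)_+\wedge S^2$. Finally, $p^{f+1}$ annihilates $E\wedge(H/L)_+$, because $\pi_0E^L=W_{f+1}(k)$. So $E\wedge y_j$ is zero.

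The Wirthm\"uller isomorphism gives
\[\Gamma^{\ell-1}\big(S^U\wedge\Sigma(\T/H)_+\big)\simeq\Sigma^2(E\wedge S^U)^H.\]
The homotopy groups now follow from \eqref{TR}.
\end{proof}

On the remaining levels, the power maps are determined by their underlying degrees. This parallels the behaviour of $H\uZ$ in \cite[\S3]{BDK}.

\begin{prop}\label{high}
Suppose that $\ell\le N$ and $e_{j_1}=\ell$. In $\DD_{N-\ell}$, every $E\wedge y_j$ is divisible by $p^\ell$, and $E\wedge y_{j_1}$ is $p^\ell$ times an equivalence. The functors $\Gamma_{[\ell,N]}$ and $\TP_\ell$ split $Y$ along $j_1$. Their values on $Y_S^{j_1}$ have homotopy groups $W_\ell(k)$ in even degrees and $0$ in odd degrees.
\end{prop}

\begin{proof}
Let $p^{N-\ell}\mid m$. By the last part of Lemma \ref{spheres}, a generator of $\pi_2\Gamma^{N-\ell}(S^{\lambda^m})$ gives a map $\Sigma^2E\to E\wedge S^{\lambda^m}$ which is an equivalence on every level. So it is an equivalence in $\DD_{N-\ell}$.

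The power map $S^{\lambda^{m_j/p^\ell}}\to S^{\lambda^{m_j}}$ is thereby identified with an element of $\pi_0\Gamma^{N-\ell}(S^0)=W$. By the same lemma, we can find its valuation in Borel equivariant $E$-modules. There the map is induced from Borel equivariant $H\Z$-modules, where it is multiplication by its degree. Hence the element is $p^\ell$ times a unit. Every $y_j$ ends with this power map, and $y_{j_1}$ is equal to it. This proves the first statement.

In $\DD_{N-\ell}$ we have $\pi_1(E/p^\ell)=0$ and $\pi_0(E/p^\ell)=W/p^\ell$, so $p^\ell$ annihilates the identity of $E/p^\ell$. It follows that $E\wedge\cof(y_{j_1})\wedge y_j$ is zero. Both functors factor through $\DD_{N-\ell}$, so they split $Y$ along $j_1$. The homotopy groups follow from Lemma \ref{spheres}.
\end{proof}

We now glue the two splittings.

\begin{prop}\label{glue}
For every $q$, the $W$-modules $\pi_q\Gamma^N(Y)$ and $\pi_q\Gamma_{[0,\ell-1]}(Y)$ are isomorphic.
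\end{prop}

\begin{proof}
We may assume that $\ell\le N$. Write $\Theta_0=\Gamma_{[0,\ell-1]}$, $\Theta_1=\Gamma_{[\ell,N]}$ and $\Theta_2=\TP_\ell$, so that $\Gamma^N=\Theta_0\times_{\Theta_2}\Theta_1$. We claim that
\begin{equation}\label{MV}
\pi_*\Theta_0(Y)\oplus\pi_*\Theta_1(Y)\longrightarrow\pi_*\Theta_2(Y)
\end{equation}
is onto.

Filtering the cube by $|S|$ gives a spectral sequence for each $\Theta_\alpha(Y)$. Its $E^1$-page is the sum over $i$ of the complexes
\[A_\alpha(i)=\bigoplus_S\pi_{2i}\Theta_\alpha(S^{V_S}),\]
where the term $S$ has total degree $2i+\kappa-|S|$. Take $j=j_0$ for $\alpha=0$, and $j=j_1$ otherwise. The edges in direction $j$ induce injections $W\to W$, since their cokernels have finite length. So $E^2$ is the homology of the complex formed by the cokernels $\pi_{2i}\Theta_\alpha(Y_S^j)$. By Propositions \ref{low} and \ref{high}, this complex has the same finite length as $\pi_*\Theta_\alpha(Y)$ in each total degree. Hence $E^2=E^\infty$. It remains to show that $A_0(i)\oplus A_1(i)\to A_2(i)$ is onto on homology.

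By Lemma \ref{spheres}, $A_0(i)$ and $A_1(i)$ are subcomplexes of $A_2(i)$. By Proposition \ref{high}, the differential of $A_2(i)$ is $p^\ell\partial$, where $\partial$ is a differential whose components in direction $j_1$ are isomorphisms. Thus $\partial$ is exact. The cycles of $A_2(i)$ are therefore spanned by the elements $\partial\xi_S$, where $\xi_S$ generates the term $S$. The components of $\partial\xi_S$ lie in the terms $S\cup j$. We apply \eqref{monotone} and Lemma \ref{spheres}.
\begin{itemize}
\item If $h_{\ell-1}(S)<i$, then $h_{\ell-1}(S\cup j)\le i$ for all $j$, so $\partial\xi_S\in A_0(i)$.
\item If $h_{\ell-1}(S)\ge i$, then $h_\ell(S\cup j)\ge i$ for all $j$, so $\partial\xi_S\in A_1(i)$.
\end{itemize}
This proves the claim.

Hence $\pi_q\Gamma^N(Y)$ is the kernel of \eqref{MV} in degree $q$. All the modules in \eqref{MV} are annihilated by $p^\ell$. By Proposition \ref{high}, $\pi_q\Theta_1(Y)$ and $\pi_q\Theta_2(Y)$ are free over $W_\ell(k)$ of the same finite rank. So the surjection splits, and cancelling this free module gives the result.
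\end{proof}

For a finite spectrum $X$, let $\PP^r(X)$ be the Poincar\'e polynomial of the page $E^{r+1}$ of its mod $p$ Bockstein spectral sequence. This invariant is additive on wedges and multiplicative on smash products. A mod $p^e$ Moore spectrum keeps both of its classes if $r<e$, and contributes nothing otherwise.

\begin{thm}\label{count}
Let $X$ be $p$-equivalent to a finite wedge of suspensions and desuspensions of Koszul spaces of level $N$. Then $\pi_q\Gamma^N(X)$ is a finite sum of modules $W_s(k)$ with $s\le N+1$. For $0\le r\le N$, the number of summands with $s>r$ is the coefficient of $z^q$ in
\[\frac{z\,\PP^r(X_r)}{(1+z)(1-z^2)}.\]
\end{thm}

\begin{proof}
We may take $X=Y$. By Propositions \ref{low} and \ref{glue}, the numbers of summands with $s>r$ have generating series $0$ if $r\ge\ell$, and
\[\frac{z^2}{1-z^2}\sum_{S\not\ni j_0}z^{2h_r(S)+\kappa-1-|S|}\]
if $r<\ell$.

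For $\ell\le r\le N$, the level $r$ of $\cof(y_{j_1})$ is a mod $p^\ell$ Moore space, so $\PP^r(Y_r)=0$. For $r<\ell$, the level $r$ of each $\cof(y_j)$ is either $S^1\vee S^2$ or a mod $p^{e_j}$ Moore space with $e_j>r$. So every cell of the cube contributes to $\PP^r(Y_r)$. The factor $j_0$ is $S^1\vee S^2$, which gives
\[\PP^r(Y_r)=z(1+z)\sum_{S\not\ni j_0}z^{2h_r(S)+\kappa-1-|S|}.\qedhere\]
\end{proof}

\section{Homotopy decompositions for cyclic bar constructions}\label{decomp}

\begin{topic}{The projective space of a weight}
Fix a splitting $\Z^n=\Lambda\oplus\Z c$, and write $u_\nu=(u,\nu)$. The lifts of $u$ to $\N^n$ are the $u_\nu$ with $\nu$ in a finite, possibly empty, interval of integers. Put
\[V_u=\bigoplus_{u_\nu\in\N^n}\lambda^\nu .\]
The splitting identifies $T_{\Z^n}(u_\nu)$ with $T_\Lambda(u)\times S(\lambda^\nu)$. The fibrewise join of the tori $T^{u_\nu}$ over $T_\Lambda(u)$ is then
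\[\JJ(u)=\big\{(\tau,\eta)\in T_\Lambda(u)\times S(V_u)\ \big|\ (\tau,\eta_\nu/|\eta_\nu|)\in T^{u_\nu}\text{ whenever }\eta_\nu\neq0\big\}.\]
It maps to $P(V_u)$. Renaming the coordinate $\nu$ as $r\nu$ identifies $\JJ(u)$ with $\JJ(ru)^{C_r}$.
\end{topic}

\begin{thm}\label{join}
There is a chain of equivalences of $\T$-spaces $\Bcy(M;u)\simeq\JJ(u)$ over $T_\Lambda(u)$. The maps in the chain commute with the identifications of $C_r$-fixed points.
\end{thm}

\begin{proof}
Let $G_\bullet$ be the two-sided bar construction $G_q=\N^I\times\N^q\times\N^J$, where $1\in\N$ acts on the two ends by adding $a$ and $b$. This is a simplicial commutative monoid with an augmentation to $M$. The vertices of a simplex $(v,m_1,\dots,m_q,v')$ over $u$ are
\[u_{\nu_s}=\big(v+(m_1+\dots+m_s)a,\ (m_{s+1}+\dots+m_q)b+v'\big),\qquad 0\le s\le q.\]
The chain $\nu_0\le\dots\le\nu_q$ determines the simplex, and every chain of lifts occurs. So the fibre over $u\in M$ is the nerve of a non-empty interval, and $G_\bullet\to M$ is a weak equivalence.

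The same is then true of $G_\bullet^{i+1}\to M^{i+1}$ for each $i$. Hence $|\Bcy(G_\bullet)|\to\Bcy(M)$ is a weak equivalence of underlying spaces. By naturality of $\Delta_r$, it is an equivalence of $\T$-spaces.

Each $G_q$ is free. Lemma \ref{tori} therefore gives a degreewise equivalence from $\Bcy(G_\bullet)$ to a simplicial space which has one torus for each simplex of $G_\bullet$. The torus of a degenerate simplex is degenerate. The torus of a strict chain $\nu_0<\dots<\nu_q$ is $T^v\times(S^1)^q\times T^{v'}$, and its vertex maps send $(\tau,\zeta_1,\dots,\zeta_q,\tau')$ to
\[\tau_s=\big(\tau(\zeta_1\cdots\zeta_s)^a,\ (\zeta_{s+1}\cdots\zeta_q)^b\tau'\big)\in T^{u_{\nu_s}}.\]

These maps identify the torus with the fibre product of the $T^{u_{\nu_s}}$ over $T_\Lambda(u)$. Indeed, suppose that points $\tau_s\in T^{u_{\nu_s}}$ have a common image in $T_\Lambda(u)$. Since $c$ is primitive, there are unique $\zeta_s$ with $\tau_s=\tau_{s-1}\zeta_s^{\,c}$. We recover $\tau$ as the $I$-part of $\tau_0$, and $\tau'$ as the $J$-part of $\tau_q$.

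Write $\tau_s=(\bar\tau,\omega_s)\in T_\Lambda(u)\times S^1$. Send the point with barycentric coordinates $(t_0,\dots,t_q)$ to $(\bar\tau,\eta)$, where $\eta_{\nu_s}=\sqrt{t_s}\,\omega_s$ and the other coordinates are zero. This is an equivariant continuous bijection from the compact realization in weight $u$ to $\JJ(u)$, hence a homeomorphism. Every map in the chain commutes with $\mu$. Compatibility with fixed points follows from the naturality of $\Delta_r$ and from $\mu\Delta_r=\mu$.
\end{proof}

\begin{rmk}
If the outer tori $T^v$ and $T^{v'}$ are collapsed to points, the same realization is exactly $P(V_u)$. This is an equivariant form of Milgram's description of $\C P^\infty$ as a bar construction \cite{Mil}. Up to a twist by a character, $P(V_u)$ is a stage of the cellular filtration in \cite[\S4]{BDK}.
\end{rmk}

For $u\in\Lambda^\circ$, define
\[Q(u)=\cof\big(\Bcy(M;u)_+\to\Bcy(\Lambda;u)_+\big).\]
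Then $Q(ru)^{C_r}\cong Q(u)$.

\begin{prop}\label{wedge}
Let $u\in\Lambda^\circ$ and $N=v_p(u)$. The space $Q(u)$ has no reduced homology below degree $2d(u)$. It is stably $p$-equivalent to a finite wedge of suspensions and desuspensions of Koszul spaces of level $N$, and
\[\PP^N(Q(u))=z^{2d(u)}(1+z)^{n-1}\epsilon(v')\epsilon(v'').\]
\end{prop}

\begin{proof}
The $d(u)$ lattice points in the interior of the segment of lifts have full support. They contribute a join factor $T_\Lambda(u)\times S(V)$ to $\JJ(u)$, where $\dim_\C V=d(u)$. By Theorem \ref{join}, $Q(u)\simeq S^V\wedge Q'$, where $Q'$ is the cofibre of the map to $T_\Lambda(u)_+$ from the join of the remaining tori. This proves the first statement.

The remaining tori belong to the end points $v$ that lie in $\Z^n$. For such a $v$, with zero set $Z$, let $\Lambda_v\subset\Lambda$ be the isomorphic image of the lattice of vectors vanishing on $Z$. Then $T^v=T_{\Lambda_v}(u)$, and
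\[\Lambda/\Lambda_v=\Z^Z/\Z(c|_Z)\cong\Z^{|Z|-1}\oplus\Z/g .\]
One end point has its zero set in $I$, and the other in $J$. So $\Lambda\to\bigoplus_v\Lambda/\Lambda_v$ is onto. If both ends are integral, it follows that $\Lambda_{v'}+\Lambda_{v''}=\Lambda$, and the fibre product of the two tori is the torus of $\Lambda_{v'}\cap\Lambda_{v''}$. In all cases, $Q'$ is the total cofibre of the cube, of dimension at most $2$, formed by the tori of $\Lambda$, the $\Lambda_v$ and their intersection.

Localize $\bigoplus_v\Lambda/\Lambda_v$ at $p$, and lift generators of the non-zero cyclic summands displayed above to $\Lambda_{(p)}$. The lifts are independent modulo $p$, so they extend to a basis $f_1,\dots,f_{n-1}$. We may arrange that the added basis vectors map to zero. After dividing by an integer prime to $p$, we may also assume that $\Lambda\subset\Lambda'=\bigoplus\Z f_j$.

Replace $\Lambda$ by $\Lambda'$, and $\Lambda_v$ by $\Lambda'\cap(\Lambda_v)_{(p)}$. This changes every torus in the cube by a covering of degree prime to $p$. A $p$-subgroup of $\T$ acts trivially on both sides of such a covering, or has no fixed points on either side. So these coverings are $p$-equivalences.

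Write $u=\sum m_jf_j$. The largest torus is now $\prod_jS(\lambda^{m_j})$, and the two ends involve disjoint sets of coordinates. An integral end $v$ has $|Z|-1$ coordinates belonging to its free summand, on which $m_j=0$. If $p^e$ is the $p$-part of $g$ and $e>0$, it has one further coordinate $j$. In that case its smash factor of $Q'$ is
\[\cof\Big(S(\lambda^{m_j/p^e})_+\to\big(S(\lambda^{m_j})\times(S^1)^{|Z|-1}\big)_+\Big).\]
This splits stably as
\begin{equation}\label{endfactor}
\cof\big(S(\lambda^{m_j/p^e})_+\to S(\lambda^{m_j})_+\big)\ \vee\bigvee_{\emptyset\ne B\subset\{1,\dots,|Z|-1\}}\Sigma^{|B|}S(\lambda^{m_j})_+ .
\end{equation}
If $e=0$, the factor is just $\bigvee_{B\neq\emptyset}S^{|B|}$. Every other coordinate contributes a factor $S(\lambda^{m_j})_+$.

The suspensions of $S(\lambda^{m_j})_+$ and of the first term of \eqref{endfactor} are the two kinds of cofibres in Definition \ref{koszul}. The coordinates that have been absorbed into the spheres $S^{|B|}$ have $m_j=0$, so the others satisfy $\min v_p(m_j)=N$. This gives the wedge decomposition.

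Finally, the first term of \eqref{endfactor} is a mod $p^e$ Moore space with cells in dimensions $1$ and $2$. So \eqref{endfactor} has
\[\PP^N=(1+z)\big(\delta z+(1+z)^{|Z|-1}-1\big)=(1+z)^{|Z|}\epsilon(v).\]
For $e=0$, the factor has $\PP^N=(1+z)^{|Z|-1}\epsilon(v)$. In both cases the exponent is the number of coordinates involved. Multiplying all the factors gives the formula.
\end{proof}

\section{Application to Hesselholt's conjecture}\label{cusps}

Take $n=2$, and identify $\Lambda$ with $\Z$ by $(i,j)\mapsto bi+aj$. Then $M=\langle a,b\rangle$. Choose integers $e,f$ with $ae+bf=1$, and use the splitting that sends $1$ to $(f,e)$. The lifts of $m$ are
\[(mf+\nu a,\ me-\nu b),\qquad -mf/a\le\nu\le me/b.\]
Let $U$, $O_a$ and $O_b$ be as in the introduction, and let $\widetilde O_g$ be the unreduced suspension of $O_g$.

\begin{thm}\label{cusp}
For every $m\ge1$, there is a $C_m$-homotopy equivalence $\Sigma(a,b,m)\simeq S(U)*O_a*O_b$. Consequently there is a pointed $C_m$-homotopy equivalence
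\[\Delta^{m-1}/\Sigma(a,b,m)\simeq S^U\wedge\widetilde O_a\wedge\widetilde O_b .\]
On $C_r$-fixed points, the equivalence for $rm$ is $C_m$-homotopic to the one for $m$.
\end{thm}

\begin{proof}
Here $T_\Lambda(m)=\T/C_m$. A $\T$-space over $\T/C_m$ is induced from its fibre over $1$, and for $r\mid m$ its $C_r$-fixed points form a bundle over $\T/C_m$. So Theorem \ref{join} restricts to a chain of $C_m$-equivalences of fibres, compatible with fixed points. We identify the two ends of this chain.

The fibre of $\Bcy(\N;m)$ is the simplex \eqref{simplex}. The group $C_m$ permutes its coordinates cyclically, and $\Delta_r$ repeats them $r$ times and divides by $r$. The multiplicities of the points in a configuration are the cyclic distances between consecutive non-zero coordinates. A configuration lies in $\Bcy(M)$ exactly when these multiplicities lie in $M$. So the fibre of $\Bcy(M;m)$ is $\Sigma(a,b,m)$.

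The fibre of $\JJ(m)$ is the join of the fibres of the tori $T^v$. A lift with both entries positive contributes $S(\lambda^\nu)$, and the join of these circles is $S(U)$. The lift $(0,m/a)$ exists exactly when $a\mid m$. Its torus maps by the projection $\T/C_{m/a}\to\T/C_m$, whose fibre is $O_a$. Likewise, the lift $(m/b,0)$ contributes $O_b$.

Both ends of the chain are finite $C_m$-CW complexes, so the chain determines a $C_m$-homotopy equivalence with the stated compatibility. Taking unreduced suspensions gives the pointed statement.
\end{proof}

\begin{exam}
The complex $\Sigma(2,3,5)$ is a pentagram, and the theorem identifies it with $S(\lambda^3)$. The complex $\Sigma(2,3,6)$ consists of two solid triangles connected by three edges, and the theorem identifies it with the bipartite graph $O_2*O_3$.
\end{exam}

\begin{rmk}
Hesselholt also formulates a conjecture on stunted cyclic polytopes, as a way to construct the comparison maps \cite{Hes14}. Our argument does not use these polytopes, and we make no claim about them.
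\end{rmk}

\section{$K$-groups of toric hypersurfaces}\label{ktheory}

The ideal $\mm$ is not nilpotent, so we first need a reduction to topological cyclic homology. It is a variant of the descent argument of \cite{CHWW}. Consider the cyclotomic spectrum
\[\XX=\bigvee_{u\in\Lambda^\circ}E\wedge Q(u).\]

\begin{prop}\label{KtoTC}
We have $K(R,\mm)\simeq\Sigma^{-1}\TC(\XX)$.
\end{prop}

\begin{proof}
Let $X=\operatorname{Spec}R$. A regular subdivision of the dual cone gives a smooth toric variety $\widetilde X$ and a proper map $\widetilde X\to X$, which is an isomorphism over the dense torus. For a presheaf of spectra $\Phi$ and $X'\in\{X,\widetilde X\}$, put
\[\Phi_c(X')=\fib\Big(\Phi(X')\to\lim_D\Phi(D)\Big),\]
where $D$ runs over the proper orbit closures in $X'$. There is a natural map $\Phi_c(X)\to\Phi_c(\widetilde X)$. If $\Phi$ satisfies cdh descent, then the limit is the value of $\Phi$ on the toric boundary, and this map is an equivalence. This applies to homotopy $K$-theory $KH$ and to $\fib(K\to\TC)$, because truncating invariants satisfy cdh descent \cite[Appendix A]{LT}. That the latter invariant is truncating is the main theorem of \cite{DGM}.

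Every orbit closure in $X$, including $X$ itself, is the spectrum of an $\N$-graded ring with degree zero part $k$. So they all have the same $KH$-theory \cite{Wei}, and $KH_c(X)=0$. The orbit closures in $\widetilde X$ are smooth. Hence $K_c(\widetilde X)=KH_c(\widetilde X)=0$.

A face of $M$ containing all the generators indexed by $I$, or all those indexed by $J$, is the whole of $M$. So the proper faces are free monoids, and the proper orbit closures in $X$ are affine spaces. Thus $K_c(X)=K(R,\mm)$. We conclude that
\[K(R,\mm)\simeq\fib\big(\TC_c(X)\to\TC_c(\widetilde X)\big).\]
It remains to identify the cofibre of $\THH_c(X)\to\THH_c(\widetilde X)$ with $\XX$.

On affine charts, all the maps come from maps of pointed monoids. By \eqref{thhmonoid}, everything is therefore graded by $\Lambda$. Let $M'$ be $M$ or the monoid of a chart of $\widetilde X$, and let $u\in M'$. Let $D_u$ be the orbit closure of the smallest face of $M'$ containing $u$. On this chart, the weight $u$ part of $\THH(D)$ is $E\wedge\Bcy(M';u)_+$ if $D\supset D_u$, and is zero otherwise. If $D_u$ is proper, this diagram is right Kan extended from the object $D_u$, and the weight $u$ disappears from $\THH_c$. So $\THH_c$ retains exactly the interior weights of $M'$. In particular,
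\[\THH_c(X)\simeq\bigvee_{u\in\Lambda^\circ}E\wedge\Bcy(M;u)_+ .\]

The charts of $\widetilde X$ have monoids of the form $\N^i\times\Z^j$. By Lemma \ref{tori}, their pieces of interior weight $u$ are equivalent to $A=E\wedge\Bcy(\Lambda;u)_+$. By Zariski descent, the weight $u$ part of $\THH_c(\widetilde X)$ is a limit over the cones of the fan. The diagram has value $A$ on a cone if $u$ is positive on all its rays, and value $0$ on the poset $P_u$ of remaining cones. The limit is the fibre of the constant map $A\to\operatorname{Map}(|P_u|_+,A)$.

If $u\in\Lambda^\circ$, then $P_u$ is empty and the limit is $A$. Otherwise, view the fan as a triangulation of a convex cross-section $\Pi$ of the dual cone. Discarding the rays on which $u>0$ gives a deformation retraction of $|P_u|$ onto the full subcomplex spanned by the vertices with $u\le0$. The straight line homotopy in each simplex shows that this subcomplex is also a deformation retract of $\Pi\cap\{u\le0\}$, a non-empty convex set. So $|P_u|$ is contractible and the limit is zero.

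Restriction to the dense torus thus identifies $\THH_c(\widetilde X)$ with the cyclotomic summand of $\THH(k[\Lambda])$ on the weights in $\Lambda^\circ$. The map from $\THH_c(X)$ is induced by $M\subset\Lambda$, so its cofibre is $\XX$.
\end{proof}

We can now assemble the computation. Recall the series $F_u(z)$ from \eqref{series}.

\begin{thm}\label{Kgroups}
We have $K_q(R,\mm)\cong\bigoplus_wK_q(w)$, where $w$ runs over $\Lambda^\circ\setminus p\Lambda$. Each $K_q(w)$ is a finite sum of groups $W_s(k)$, and the number of summands with $s>r$ is the coefficient of $z^q$ in $F_{p^rw}(z)$.
\end{thm}

\begin{proof}
The end points of the segment of lifts of $w$ have $\nu$-coordinates in $a_i^{-1}\Z$ and $b_j^{-1}\Z$, for some $i$ and $j$. Therefore
\[d(p^rw)\ge\frac{p^r}{\max_ia_i\cdot\max_jb_j}-1\]
for all $w$. Given $q$, choose $N$ such that $2d(p^rw)>q+3$ for all $w$ and all $r>N$.

The weights with $v_p(u)>N$ form a $p$-cyclotomic subobject of $\XX$. It is $(q+4)$-connective by Proposition \ref{wedge}, and $\TC$ lowers connectivity by at most one. So we may compute $\pi_{q+1}\TC(\XX)$ from the quotient by this subobject. The quotient is the wedge over $w$ of the $p$-cyclotomic spectra
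\[\XX(w)=\bigvee_{r=0}^NE\wedge Q(p^rw).\]

Filter these by $r$. The graded pieces have zero Frobenius, so on them $\TC$ is the fibre of $\can$, which is $\Sigma(-)_{h\T}$. No completion is needed, as the pieces are connective with homotopy groups killed by $p$. It follows that $\TC$ commutes with the wedge over $w$. By Proposition \ref{KtoTC}, we obtain the direct sum decomposition with $K_q(w)=\pi_{q+1}\TC(\XX(w))$.

The levels of $Q(p^Nw)$ are the spaces $Q(p^rw)$. The formula $\TC=\fib(\can-\varphi)$ of \cite{NS} thus gives
\[\TC(\XX(w))\simeq\fib\big(\Gamma_{[0,N]}(Q(p^Nw))\to(E\wedge Q(w))^{t\T}\big).\]
The last term vanishes, because $Q(w)$ is equivalent to a finite complex on which $C_p$ acts freely away from the base point. Hence $K_q(w)\cong\pi_{q+1}\Gamma^N(Q(p^Nw))$.

Now apply Proposition \ref{wedge} and Theorem \ref{count}. For $r\le N$, the number of summands with $s>r$ is the coefficient of $z^{q+1}$ in
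\[\frac{z\,\PP^r(Q(p^rw))}{(1+z)(1-z^2)}=z\,F_{p^rw}(z).\]
For $r>N$ there are no such summands, and the coefficient of $z^q$ in $F_{p^rw}(z)$ is zero by the choice of $N$.
\end{proof}

We finish with some explicit cases.

\begin{exam}
For the cusp $x_1^a=x_2^b$, an integral end point in weight $m$ has $|Z|=1$ and $g\mid m$, so $\epsilon=0$. The odd $K$-groups vanish, and
\[K_{2i}(R,\mm)\cong\bigoplus_{p\nmid m}W_s(k),\qquad s=\#\{r\ge0\mid a\nmid p^rm,\ b\nmid p^rm,\ d(p^rm)\le i\}.\]
This is the result of \cite{HN}.
\end{exam}

\begin{exam}
For $x_1x_2=x_3x_4$, all end points are integral with $g=1$. A weight contributes only if $|Z|=2$ at both ends, that is, if it is the weight of some $(x_1x_2)^m$. Its series is $z^{2m}/(1-z^2)$. So the odd groups vanish, and $K_{2i}(R,\mm)$ is the group of big Witt vectors of length $i$.
\end{exam}

\begin{exam}
Consider the Whitney umbrella $x_1^2=x_2^2x_3$ for odd $p$. Identify $\Lambda$ with $\Z^2$, so that the variables have weights $(1,1)$, $(1,0)$ and $(0,2)$. The lifts of $(i,j)$ are the vectors $(l,i-l,(j-l)/2)$ with $0\le l\le\min(i,j)$. For $i,j>0$, we find
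\[F_{(i,j)}(z)=\begin{cases}z^i/(1-z)&\text{if $i$ is even, $j$ is odd and $i<j$,}\\ z^i/(1-z^2)&\text{if $i=j$ is odd,}\\0&\text{otherwise.}\end{cases}\]
Thus $K_q(R,\mm)\cong\bigoplus W_s(k)$ with $s=\#\{r\ge0\mid p^ri\le q\}$. The sum runs over the pairs $(i,j)\notin p\Z^2$ of the first kind, together with those of the second kind when $q$ is odd.
\end{exam}

\end{document}
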